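\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\CFH}{{\mathcal{FH}}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\oO}{\operatorname{O}}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}

\begin{document}

\title[Uniqueness of Bessel models]{Uniqueness of archimedean Bessel
models: a short proof}
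\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Sun and Zhu that Bessel
models of archimedean general linear, unitary and orthogonal groups are
unique. The reduction to corank one uses only Fourier transforms,
Frobenius reciprocity and Laplace's method.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq 0$, and let $(G,G_0)$ be one of the pairs
\begin{equation}\label{pairs}
\begin{gathered}
 (\GL_n(\R),\GL_{n-2r-1}(\R)),\quad (\GL_n(\C),\GL_{n-2r-1}(\C)),\\
 (\oU(p,q),\oU(p-r,q-r-1)),\quad (\oO(p,q),\oO(p-r,q-r-1)),\\
 (\oO_n(\C),\oO_{n-2r-1}(\C)),
\end{gathered}
\end{equation}
where $n\geq 2r+1$, $p\geq r$ and $q\geq r+1$. Attached to this pair
is a Bessel subgroup $S_r=N_{S_r}\rtimes G_0$ of $G$. Its definition,
and that of its generic characters, are recalled in Section \ref{pre}.
This article gives a new proof of the following result of Jiang, Sun
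and Zhu \cite{JSZ}.

\begin{introtheorem}\label{main}
Let $\pi$ and $\pi_0$ be irreducible representations in the class
$\CFH$ of $G$ and $G_0$, respectively. Then
\[
  \dim\Hom_{S_r}(\pi\hot\pi_0,\chi_{S_r})\leq 1
\]
for every generic character $\chi_{S_r}$ of $S_r$.
\end{introtheorem}

A few words on the notation are in order. The class $\CFH$ consists of
the Casselman-Wallach representations: the smooth admissible
Fr\'echet representations of moderate growth on which the center of the
enveloping algebra acts through a finite dimensional quotient (see
\cite{Cas} and \cite[Chapter 11]{Wal}). The tensor product is the
completed projective one, homomorphisms are continuous, and $S_r$ acts
on $\pi_0$ through $G_0$. We freely use Schur's lemma, and the facts
that smooth parabolic induction is transitive and preserves the class
$\CFH$.

When $G_0$ is trivial, Theorem \ref{main} is a statement about
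Whittaker models. At the other extreme, $r=0$, it is the multiplicity
one theorem of Sun and Zhu \cite[Theorem B]{SZ}, which for general
linear groups is also due to Aizenbud and Gourevitch \cite{AG}:

\begin{introtheorem}[Sun-Zhu]\label{sz}
Let $(G,H)$ be one of the pairs \eqref{pairs} with $r=0$, and let $\pi$
and $\sigma$ be irreducible representations of $G$ and $H$ in the class
$\CFH$. Then the $H$-invariant continuous bilinear forms on
$\pi\times\sigma$ form a space of dimension at most one.
\end{introtheorem}

Like \cite{JSZ}, we take Theorem \ref{sz} as known and reduce Theorem
\ref{main} to it. It is the only deep result that we quote.

The reduction in \cite{JSZ}, like the p-adic one of Gan, Gross and
Prasad \cite{GGP}, passes to a group $G'\supset G$. A Bessel functional
is integrated over $S_r\backslash G$ against a representation of $G'$
induced from $\pi_0$ and a generic representation of $\GL_{r+1}$.
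Nonvanishing of the integral rests on a theorem of Jacquet and Shalika
on Kirillov models. Its convergence requires an integration formula on
$S_r\backslash G$, an explicit Iwasawa decomposition and a majorization
of Whittaker functions. Irreducibility of the induced representation is
drawn from the Langlands classification and the work of Speh and Vogan
\cite{SV}. Later, Xue \cite{Xue} and Chen \cite{Chen} obtained finer
comparisons of multiplicities, again with the larger group, by means of
Schwartz homology.

We pass instead to the corank one \emph{subgroup} $H$ of $G$. A Bessel
functional is a Whittaker functional on a representation of a mirabolic
group. Integrating over one row of $\GL_r$ at a time turns it into an
eigenfunctional of the lower triangular Borel subgroup. Each step is a
Fourier transform on a vector space, and this gives both convergence
and injectivity. The result is equivariant under a parabolic subgroup
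of $H$, so the one remaining integral is over a compact group. No
generic representation of $\GL_r$ is needed. Finally, we prove the
required irreducibility directly, by letting the inducing parameter
tend to infinity.

Several of these ideas have a history. Pairing a Bessel model with a
representation induced to the smaller group goes back to the
Rankin-Selberg integrals of Ginzburg, Piatetski-Shapiro and Rallis
\cite{GPSR}. The closest local construction that we know is that of
Beuzart-Plessis and Chaudouard \cite[Section 8.6]{BPC}, which treats
unitary groups, uses a Whittaker functional on $\GL_r$, and takes the
uniqueness of Bessel models as known. Descent through mirabolic groups
is the method of Bernstein and Zelevinsky \cite{BZ}. Using their
unipotent radicals to obtain decay and nonvanishing is a classical
device of Jacquet and Shalika (see \cite{JS, Jac}). Generic
irreducibility is also a known phenomenon: see \cite{SV}, and
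\cite{Ren} for a proof through the Kazhdan-Lusztig-Vogan algorithm. Our
limit formula for it is an analogue of Langlands' lemma \cite{Lan},
with the parameter going to infinity in place of the group element.

The article is arranged as follows. Section \ref{pre} fixes the set-up.
In Section \ref{str} we state two propositions, one on mirabolic groups
(Proposition \ref{mir}) and one on irreducibility (Proposition
\ref{irr}), and deduce Theorem \ref{main} from them. They are proved in
Sections \ref{pmir} and \ref{pirr}.

\section{Bessel subgroups and mirabolic groups}\label{pre}

\subsection{Bessel subgroups}\label{bes}

We treat the five cases together, as in \cite{JSZ}. Let $(\K,\tau)$ be
$\R\times\R$ or $\C\times\C$ with the involution exchanging the
factors, or $\C$ with complex conjugation, or $\R$ or $\C$ with the
identity. For $a\in\K$, let $\abs{a}_\K$ be the absolute value of the
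determinant of multiplication by $a$ on the real vector space $\K$.

A hermitian $\K$-module is a free $\K$-module $W$ of finite rank with a
non-degenerate $\tau$-hermitian form $\la\,,\,\ra$, linear in the first
variable. Its isometry group is written $\oU(W)$. The pairs
\eqref{pairs} are the pairs $G=\oU(E)$, $G_0=\oU(E_0)$, where $E$ is an
orthogonal sum
\[
  E=E_0\oplus(\K x_1\oplus\K y_1)\oplus\cdots\oplus
  (\K x_r\oplus\K y_r)\oplus\K e,
\]
with $x_i$, $y_i$ isotropic, $\la x_i,y_i\ra=1$ and $\la e,e\ra=-1$.
Put $x_{r+1}:=e$ and $X_i:=\K x_1\oplus\cdots\oplus\K x_i$. The Bessel
subgroup is
\[
  S_r:=\{g\in G\mid (g-1)X_{i+1}\subset X_i \textrm{ for } 0\leq i\leq r\}.
\]

Write $\GL_r:=\GL_r(\K)$, embedded in $\GL_{r+1}$ as the upper left
block. Let $N_r\subset\GL_r$ be the group of \emph{upper} triangular
unipotent matrices, and $B_r\subset \GL_r$ the group of \emph{lower}
triangular matrices. The mirabolic group $M_{r+1}\subset\GL_{r+1}$
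consists of the matrices with last row $(0,\dots,0,1)$. It is the
semidirect product of $\GL_r$ and the group of matrices
\[
  u(z):=\begin{pmatrix}1_r&z\\0&1\end{pmatrix},
  \qquad z\in\K^r \textrm{ a column vector}.
\]

Consider the group
\[
  R:=\{g\in G\mid gX_r=X_r,\ ge\in e+X_r\}.
\]
Its actions on $X_{r+1}$ and on $X_{r+1}^\perp/X_r=E_0$ give
homomorphisms
\[
  \eta:R\rightarrow M_{r+1}\qquad\textrm{and}\qquad
  \eta_0:R\rightarrow G_0.
\]
The map $\eta$ is onto. Indeed, $\GL_r$ embeds in $R$, acting dually on
the span of the $y_i$ and trivially on $E_0\oplus\K e$. Moreover, for
$z\in X_r=\K^r$, the exponential of the nilpotent skew-adjoint operator
$v\mapsto\la v,z\ra e-\la v,e\ra z$ is a lift of $u(z)$. All these
lifts lie in the kernel of $\eta_0$. By definition,
\[
  S_r=\eta^{-1}(N_{r+1}),
\]
and $\eta_0|_{S_r}$ is the projection of $S_r=N_{S_r}\rtimes G_0$ onto
$G_0$.

\subsection{Generic characters}\label{gen}

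A character $\psi$ of $N_{r+1}$ is generic if
\[
  \psi(n)=\psi_1(n_{1,2})\,\psi_2(n_{2,3})\cdots\psi_r(n_{r,r+1}),
\]
where each $\psi_i$ is a character of $\K$ that is nontrivial on every
nonzero ideal. The generic characters of $S_r$ are those of the form
\begin{equation}\label{gc}
  \chi_{S_r}=(\chi_0\circ\eta_0)\cdot(\psi\circ\eta),
\end{equation}
with $\chi_0$ a character of $G_0$ and $\psi$ generic.

\section{The strategy, and proof of Theorem \ref{main}}\label{str}

For $s=(s_1,\dots,s_r)\in\R^r$, define a character of $B_r$ by
\[
  \xi_s(b):=\abs{b_{1,1}}_\K^{s_1}\cdots\abs{b_{r,r}}_\K^{s_r}.
\]
We shall choose $s_1,s_2,\dots,s_r$ in turn, each one large and outside
a countable set. To express this, we define \emph{thick} subsets of
$\R^r$ by recursion. A subset of $\R^0$ is thick if it is nonempty. For
$r\geq1$, a set $\Omega\subset\R^r$ is thick if there is a thick set of
$s'\in\R^{r-1}$ for each of which $\{t\mid (s',t)\in\Omega\}$ contains
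all but countably many points of some half line $(c,\infty)$. By
induction on $r$, thick sets are nonempty, and translates and finite
intersections of thick sets are thick.

\subsection{Representations of the mirabolic group}

For $g\in\GL_r$, let $\norm{g}$ be the larger of the operator norms of
$g$ and $g^{-1}$. Call a smooth Fr\'echet representation $V$ of
$M_{r+1}$ \emph{moderate} if for every continuous seminorm $q$ on $V$
there are a number $c\geq0$ and a continuous seminorm $q'$ such that
\[
  q(gv)\leq\norm{g}^c\,q'(v),\qquad g\in\GL_r,\ v\in V.
\]
This estimate is inherited by quotients by closed invariant subspaces.
The next proposition is proved in Section \ref{pmir}.

\begin{prp}\label{mir}
Let $V$ be a moderate representation of $M_{r+1}$, let $\psi$ be a
unitary generic character of $N_{r+1}$, and let $d$ be a positive
integer. If $\dim\Hom_{N_{r+1}}(V,\psi)\geq d$, then
\[
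  \dim\Hom_{B_r}(V,\xi_s^{-1})\geq d
\]
for all $s$ in a thick subset of $\R^r$.
\end{prp}

\subsection{Induced representations of $H$}

Let $H:=\oU(e^\perp)$ be the stabilizer of $e$ in $G$. Then $(G,H)$ is
a pair as in Theorem \ref{sz}. The group
\[
  Q:=\eta^{-1}(B_r)
\]
consists of the elements of $G$ that fix $e$ and preserve the isotropic
flag
\[
  \K x_r\subset\K x_r\oplus\K x_{r-1}\subset\cdots\subset X_r.
\]
It is therefore a parabolic subgroup of $H$, with Levi factor
$(\K^\times)^r\times G_0$. View $\xi_s$ and $\pi_0$ as representations
of $Q$ through $\eta$ and $\eta_0$. Let $\delta(g):=\abs{\det\Ad_g}$ be
the modular character of $Q$, and put
\[
  \sigma_s:=\Ind_Q^H(\delta\,\xi_s\otimes\pi_0).
\]
Throughout, $\Ind$ is unnormalized smooth induction. Thus $\sigma_s$
consists of the smooth functions $f:H\rightarrow\pi_0$ with
$f(gh)=\delta(g)\xi_s(g)\pi_0(g)f(h)$ for $g\in Q$ and $h\in H$, and
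$H$ acts by right translation. The next proposition is proved in
Section \ref{pirr}.

\begin{prp}\label{irr}
The representation $\sigma_s$ is irreducible for all $s$ in a thick
subset of $\R^r$.
\end{prp}

We also need the easy half of Frobenius reciprocity.

\begin{lem}\label{frob}
For every $s\in \R^r$, the space $\Hom_Q(\pi\hot\pi_0,\xi_s^{-1})$
embeds linearly in the space of $H$-invariant continuous bilinear forms
on $\pi\times\sigma_s$.
\end{lem}

\begin{proof}
Let $\lambda$ belong to the first space, and let $K_H$ be a maximal
compact subgroup of $H$. For $v\in\pi$ and $f\in\sigma_s$, the function
$h\mapsto\lambda(\pi(h)v\otimes f(h))$ on $H$ transforms on the left
under $Q$ by $\delta$. It is thus a density on the compact manifold
$Q\backslash H$, and its integral
\[
  \int_{K_H}\lambda(\pi(k)v\otimes f(k))\,dk
\]
is an $H$-invariant continuous bilinear form in $(v,f)$. If
$\lambda\neq0$, choose $v$ and $f$ with $\lambda(v\otimes f(1))=1$.
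After $f$ is multiplied by a nonnegative bump function on
$Q\backslash H$ concentrated near the base point, the integral has
positive real part.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that
\[
  \dim\Hom_{S_r}(\pi\hot\pi_0,\chi_{S_r})\geq2,
\]
and write $\chi_{S_r}$ as in \eqref{gc}. After twisting $\pi_0$, we may
assume that $\chi_0=1$.

The character $\psi$ must be unitary. To see this, take $\mu$ in the
above space and vectors $v$, $v_0$ with $\mu(v\otimes v_0)=1$. By
Section \ref{bes}, each elementary matrix $n\in N_{r+1}$ has a
unipotent lift $\tilde n\in\ker\eta_0$. Then
$\psi(n)^j=\mu(\pi(\tilde n^j)v\otimes v_0)$ grows at most polynomially
in $j\in\Z$, because $\pi$ has moderate growth. Hence
$\abs{\psi(n)}=1$.

Let $g\in R$ act on $\pi\hot\pi_0$ by $\pi(g)\otimes\pi_0(\eta_0(g))$.
Let $V$ be the quotient of $\pi\hot\pi_0$ by the closed span of the
vectors $gv-v$, where $g\in\ker\eta$ and $v\in\pi\hot\pi_0$. Then $V$
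is a smooth Fr\'echet representation of $R/\ker\eta=M_{r+1}$, and it is
moderate since $\pi$ has moderate growth. By construction,
\begin{align*}
  \Hom_{S_r}(\pi\hot\pi_0,\chi_{S_r})&=\Hom_{N_{r+1}}(V,\psi),\\
  \Hom_{Q}(\pi\hot\pi_0,\xi_s^{-1})&=\Hom_{B_r}(V,\xi_s^{-1}).
\end{align*}
Two thick sets meet. So Propositions \ref{mir} and \ref{irr} provide an
$s$ for which the spaces in the second line have dimension at least two
and $\sigma_s$ is irreducible. Lemma \ref{frob} now contradicts Theorem
\ref{sz}. \qed

\section{Proof of Proposition \ref{mir}}\label{pmir}

\subsection{An integral over the last row}

Assume that $r\geq1$. For a row vector $w=(w_1,\dots,w_r)\in\K^r$ with
$w_r\in\K^\times$, let $m(w)\in\GL_r$ be the identity matrix with its
last row replaced by $w$. These $w$ form an open set of full Lebesgue
measure in $\K^r$.

Let $\ell$ be a continuous linear functional on $V$ such that
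\begin{equation}\label{col}
  \ell(u(z)v)=\psi_r(z_r)\,\ell(v),\qquad z\in\K^r,\ v\in V.
\end{equation}
Since $m(w)u(z)=u(m(w)z)m(w)$, and the last entry of $m(w)z$ is $wz$,
we have
\begin{equation}\label{key}
  \ell(m(w)u(z)v)=\psi_r(wz)\,\ell(m(w)v).
\end{equation}
As $\psi_r$ is unitary, $\psi_r(wz)=e^{\sqrt{-1}\,\beta(w,z)}$ for a
real bilinear form $\beta$. This form is non-degenerate, because
$\psi_r$ is nontrivial on every nonzero ideal. For $t\in\R$, set
\begin{equation}\label{integral}
  \ell_t(v):=\int_{\K^r}\ell(m(w)v)\,\abs{w_r}_\K^{\,t}\,dw,
  \qquad v\in V.
\end{equation}

\begin{lem}\label{row}
For all sufficiently large $t$, the integral \eqref{integral} converges
absolutely for every $v$, and $\ell_t$ is continuous. Whenever this is
the case, the following hold.
\begin{enumerate}
\item[(a)] If $\ell_t=0$, then $\ell=0$.
\item[(b)] If $\ell\in\Hom_{B_{r-1}}(V,\xi_{s'}^{-1})$, then
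$\ell_t\in\Hom_{B_r}(V,\xi_s^{-1})$, where
\[
  s=(s',t)+(1,\dots,1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a Euclidean norm on $\K^r$. As a real linear map, $m(w)$ has
determinant $\pm\abs{w_r}_\K$. By Cramer's rule,
$\abs{w_r}_\K\cdot\norm{m(w)}$ is bounded by a polynomial in
$\norm{w}$. Since $V$ is moderate, for every large $t$ there are
therefore a number $a$ and a continuous seminorm $q$ with
\begin{equation}\label{poly}
  \abs{\ell(m(w)v)}\,\abs{w_r}_\K^{\,t}\leq(1+\norm{w}^2)^a\,q(v).
\end{equation}
Choose a real basis $\{\zeta_i\}$ of $\K^r$ with
$\sum_i\beta(w,\zeta_i)^2=\norm{w}^2$. Let $Z_i$ be the infinitesimal
generator of $u(\R\zeta_i)$ on $V$, and put $D:=1-\sum_iZ_i^2$.
Differentiating \eqref{key} gives
\[
  \ell(m(w)Dv)=(1+\norm{w}^2)\,\ell(m(w)v).
\]
Applying \eqref{poly} to $D^jv$, we bound the integrand of
\eqref{integral} by $(1+\norm{w}^2)^{a-j}q(D^jv)$. For large $j$ this
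proves convergence and continuity.

By \eqref{key}, the function $z\mapsto\ell_t(u(z)v)$ is the Fourier
transform of the integrand of \eqref{integral}. If $\ell_t=0$, the
integrand thus vanishes almost everywhere. It is continuous near
$w=(0,\dots,0,1)$, where its value is $\ell(v)$. This proves (a).

Let $b\in B_r$, and let $b'\in B_{r-1}$ be its upper left block. Since
$b$ is lower triangular,
\[
  m(w)\,b=b'\,m(wb)\qquad\textrm{and}\qquad (wb)_r=w_r\,b_{r,r}.
\]
Under the hypothesis of (b), the substitution $w\mapsto wb^{-1}$ yields
\[
  \ell_t(bv)=\xi_{s'}(b')^{-1}\,\abs{b_{r,r}}_\K^{-t}\,
  \abs{\det b}_\K^{-1}\,\ell_t(v)=\xi_s(b)^{-1}\ell_t(v). \qedhere
\]
\end{proof}

\subsection{End of proof of Proposition \ref{mir}}

We argue by induction on $r$. For $r=0$, both $N_1$ and $B_0$ are
trivial and there is nothing to prove. For $r\geq1$, let $V'$ be the
quotient of $V$ by the closed span of the vectors
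$u(z)v-\psi_r(z_r)v$. The continuous functionals on $V'$ are exactly
those on $V$ that satisfy \eqref{col}. The subgroup $M_r\subset\GL_r$
does not change the last entry of $z$, so it acts on $V'$. This
representation is moderate, and
\[
  \Hom_{N_r}(V',\psi|_{N_r})=\Hom_{N_{r+1}}(V,\psi).
\]
By induction, for all $s'$ in a thick subset of $\R^{r-1}$, the space
$\Hom_{B_{r-1}}(V',\xi_{s'}^{-1})$ contains a subspace $F$ of dimension
$d$. Fix such $s'$ and $F$. For all large $t$, the first assertion of
Lemma \ref{row} holds for a basis of $F$, and so for all of $F$. By (a)
and (b), the map $\ell\mapsto\ell_t$ then embeds $F$ in
$\Hom_{B_r}(V,\xi_s^{-1})$, with $s=(s',t)+(1,\dots,1)$. The parameters
$s$ obtained in this way form a thick set. \qed

\section{Proof of Proposition \ref{irr}}\label{pirr}

\subsection{A limit formula}\label{lim}

Let $W$ be a hermitian $\K$-module of the form
$W_0\oplus(\K x\oplus\K y)$ (orthogonal sum), with $x$, $y$ isotropic
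and $\la x,y\ra=1$. Let $P$ be the stabilizer of $\K x$ in
$J:=\oU(W)$, and let $L=\K^\times\times\oU(W_0)$ be its Levi factor
preserving $\K y$. Define a character $\nu$ of $P$ by
$\nu(g):=\abs{a}_\K$, where $gx=ax$. Let $\rho$ be an irreducible
representation of $L$ in the class $\CFH$. We study the family
\[
  \Ind_P^J(\nu^t\otimes\rho),\qquad t\in\C.
\]

Complete $x,y$ to a basis of $W$ by an orthogonal basis of $W_0$ whose
vectors $v$ satisfy $\la v,v\ra=\pm1$. Give $W$ the standard Euclidean
norm in these coordinates. The elements of $J$ preserving this norm
form a maximal compact subgroup $K$. We have $J=PK$, and
$K_L:=K\cap P$ is a maximal compact subgroup of $L$.

Put $\kappa:=\dim_\R\K$, and let $\omega\in\bigwedge_\R^\kappa W$ be a
unit vector spanning the top exterior power of $\K x$. The stabilizer
of the line $\R\omega$ is $P$, and $g\omega=\pm\nu(g)\omega$ for
$g\in P$. Hence the function
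\[
  \phi(h):=\norm{h^{-1}\omega}^{-1},\qquad h\in J,
\]
satisfies $\phi(gk)=\nu(g)$ for $g\in P$ and $k\in K$. Multiplication
by $\phi^t$ identifies $\CI:=\Ind_P^J\rho$ with
$\Ind_P^J(\nu^t\otimes\rho)$. The resulting action $I_t$ of $J$ on
$\CI$ is given by
\[
  (I_t(h)f)(k)=\phi(kh)^t f(kh),\qquad h\in J,\ k\in K,
\]
and its restriction to $K$ does not depend on $t$.

Let $\rho^\vee$ be the contragredient of $\rho$, and put
$\CI':=\Ind_{K_L}^K\rho^\vee$. The $K$-invariant pairing
\[
  (f,f'):=\int_K\la f(k),f'(k)\ra\,dk,\qquad f\in\CI,\ f'\in\CI',
\]
puts each $K$-isotypic component of $\CI$ in perfect duality with one
of $\CI'$. All these components are finite dimensional.

Call $l\in L$ \emph{expanding} if every singular value of $l^{-1}$ on
$\K x$ is smaller than every singular value of $l^{-1}$ on
$W_0\oplus\K y$. For $T>0$, let $a_T$ be the central element of $L$
that acts by $T$, $1$, $T^{-1}$ on $\K x$, $W_0$, $\K y$. For any
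$l\in L$, the element $a_Tl$ is expanding once $T$ is large.

\begin{lem}\label{laplace}
Let $l\in L$ be expanding, and put $c_l(t):=\int_K\phi(kl)^t\,dk$. Then
for all $k_1,k_2\in K$, $f\in\CI$ and $f'\in\CI'$,
\begin{equation}\label{limit}
  \lim_{t\rightarrow+\infty}c_l(t)^{-1}\,(I_t(k_2^{-1}lk_1)f,f')
  =\la\rho(l)f(k_1),f'(k_2)\ra.
\end{equation}
\end{lem}

\begin{proof}
By translating $f$ and $f'$, we may assume that $k_1=k_2=1$. Then
\[
  (I_t(l)f,f')=\int_K\la f(kl),f'(k)\ra\,\phi(kl)^t\,dk.
\]
Since $l$ is expanding, the smallest singular value of $l^{-1}$ on
$\bigwedge^\kappa_\R W$ is simple, with singular vector $\omega$. So
$\phi(kl)=\norm{l^{-1}k^{-1}\omega}^{-1}$ is maximal exactly when
$k^{-1}\omega=\pm\omega$, that is, when $k\in K_L$. As
$t\rightarrow+\infty$, the mass of the probability measure
$c_l(t)^{-1}\phi(kl)^t\,dk$ outside any neighborhood of $K_L$ therefore
tends to zero. The continuous function $\la f(kl),f'(k)\ra$ is constant
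on $K_L$, with value $\la\rho(l)f(1),f'(1)\ra$, and the lemma follows.
\end{proof}

\subsection{Induction from a maximal parabolic subgroup}

\begin{lem}\label{rankone}
The representation $\Ind_P^J(\nu^t\otimes\rho)$ is irreducible for all
but countably many $t\in\C$.
\end{lem}

\begin{proof}
Fix nonzero $K$-isotypic components $A\subset\CI$ and $A'\subset\CI'$.
We claim that the right hand sides of \eqref{limit}, for $k_1,k_2\in K$
and $l$ expanding, span the dual of $A\otimes A'$. Suppose that they
all vanish on $\sum_if_i\otimes f_i'$, and fix $k_1$, $k_2$. The
function
\[
  l\mapsto\sum_i\la\rho(l)f_i(k_1),f_i'(k_2)\ra
\]
vanishes at expanding elements. It then vanishes on all of $L$, because
the $a_T$ act on $\rho$ by scalars. The vectors $f_i(k_1)$ and
$f_i'(k_2)$ are $K_L$-finite. The tensor product of the $K_L$-finite
parts of $\rho$ and $\rho^\vee$ is an irreducible Harish-Chandra module
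of $L\times L$, so the matrix coefficient map is injective on it. Hence
$\sum_if_i(k_1)\otimes f_i'(k_2)=0$. As $k_1$ and $k_2$ are arbitrary,
$\sum_if_i\otimes f_i'=0$, which proves the claim.

Choose finitely many triples $(k_{1,j},l_j,k_{2,j})$ for which these
functionals form a basis of the dual of $A\otimes A'$, and put
$h_j:=k_{2,j}^{-1}l_jk_{1,j}$. Let $\Delta(t)$ be the determinant, with
respect to this basis, of the functionals
\[
  f\otimes f'\mapsto(I_t(h_j)f,f').
\]
It is an entire function of $t$. By Lemma \ref{laplace},
$\Delta(t)/\prod_jc_{l_j}(t)\rightarrow1$ as $t\rightarrow+\infty$, so
$\Delta$ has only countably many zeros. If $\Delta(t)\neq0$, then for
all nonzero $f\in A$ and $f'\in A'$, some $(I_t(h_j)f,f')$ is nonzero.

There are countably many pairs $(A,A')$. Let $t$ avoid the zeros of all
their determinants, and suppose that $\CI$ has a proper nonzero closed
$I_t$-invariant subspace. Being nonzero, this subspace contains a
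nonzero $K$-isotypic vector $f$. Being proper and closed, it fails to
contain some isotypic component of $\CI$, and is therefore annihilated
by a nonzero isotypic vector $f'\in\CI'$. Then $(I_t(h)f,f')=0$ for all
$h\in J$, a contradiction.
\end{proof}

\subsection{End of proof of Proposition \ref{irr}}

For $0\leq i\leq r$, let $H_i$ be the isometry group of
$E_0\oplus\bigoplus_{j\leq i}(\K x_j\oplus\K y_j)$, so that $H_0=G_0$
and $H_r=H$. For $i\geq1$, the stabilizer $P_i$ of $\K x_i$ in $H_i$ is
a parabolic subgroup as in Section \ref{lim}, with Levi factor
$\K^\times\times H_{i-1}$. Write the restriction of $\delta$ to
$(\K^\times)^r\times G_0$ as
$\delta_1\otimes\cdots\otimes\delta_r\otimes\delta_0$, and define
\[
  \rho_0:=\delta_0\otimes\pi_0,\qquad
  \rho_i:=\Ind_{P_i}^{H_i}
  \bigl(\delta_i\,\abs{\cdot}_\K^{s_i}\otimes\rho_{i-1}\bigr),
  \quad 1\leq i\leq r.
\]
Transitivity of induction gives $\sigma_s\cong\rho_r$. The
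representation $\rho_0$ is irreducible, and $\rho_i$ depends only on
$s_1,\dots,s_i$. If $\rho_{i-1}$ is irreducible, then by Lemma
\ref{rankone} so is $\rho_i$, for all but countably many $s_i$. By
induction on $i$, the representation $\rho_i$ is irreducible on a thick
subset of $\R^i$. The case $i=r$ is Proposition \ref{irr}. \qed

\end{document}
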